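\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Non $\sigma$-scattered orders and the continuum]
{Minimal non $\sigma$-scattered orders, strong compactness, and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35; Secondary: 03E05, 03E55, 06A05}
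\keywords{linear order, $\sigma$-scattered, strongly compact cardinal, random reals}

\begin{abstract}
We show that a strongly compact cardinal suffices to produce a model with no minimal non
$\sigma$-scattered linear order, and that the continuum in such a model can be any cardinal
of uncountable cofinality. Lamei Ramandi and Moore had obtained the case of CH from a
supercompact cardinal. For orders of cardinality $\aleph_1$ we remove large cardinals
altogether, again for every value of the continuum.
\end{abstract}

\maketitle

\section{Introduction}

A linear order is \emph{scattered} if the rationals do not embed into it, and
\emph{$\sigma$-scattered} if countably many scattered suborders cover it.
Laver's solution of Fra\"iss\'e's conjecture applies to all such orders.

\begin{thm}\cite{Laver71}
Embeddability is a well quasi-ordering of the $\sigma$-scattered linear orders.
\end{thm}

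A non $\sigma$-scattered order is \emph{minimal} if it embeds into each of its non
$\sigma$-scattered suborders. Laver's class can be enlarged, keeping it well quasi-ordered
and closed under suborders, exactly when there is a minimal order. Consistently there are
many. Sets of $\aleph_1$ reals can be minimal \cite{Baum73}, $\diamondsuit$ gives minimal
Countryman lines \cite{CEM,Shalev}, and there can be minimal orders that are dense in a
Kurepa line \cite{LR}. In the other direction, Moore \cite{Moore} built a model of CH whose
only minimal uncountable orders are $\omega_1$ and $-\omega_1$; see also \cite{Soukup}.
Combining this with work of Ishiu and Moore \cite{IM}, Lamei Ramandi and Moore \cite{LRM}
proved that a supercompact cardinal yields a model of CH with no minimal non
$\sigma$-scattered order.

Our main result weakens their hypothesis and allows every value of the continuum.

\begin{thm}\label{main}
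Let $\kappa$ be strongly compact. Let $\lambda$ be either $\aleph_1$ or a cardinal
$\geq\kappa$ of uncountable cofinality. There is a proper forcing extension, preserving all
cardinals $\geq\kappa$, in which $\kappa=\aleph_2$, $2^{\aleph_0}=\lambda$, and there is no
minimal non $\sigma$-scattered linear order.
\end{thm}

Some large cardinal is necessary. Cummings, Eisworth and Moore \cite{CEM} showed that the
conclusion implies the existence of an inner model with a measurable cardinal $\nu$ of
Mitchell order $\nu^{++}$. We do not determine the exact consistency strength. We do show
that all of it comes from orders of cardinality greater than $\aleph_1$.

\begin{thm}\label{small}
Assume GCH and let $\lambda$ be a cardinal of uncountable cofinality. There is a cardinal
preserving extension in which $2^{\aleph_0}=\lambda$ and no non $\sigma$-scattered order of
cardinality $\aleph_1$ is minimal. In this extension $\omega_1$ and $-\omega_1$ are the only
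minimal uncountable linear orders.
\end{thm}

When CH fails, our models also have large antichains below every non $\sigma$-scattered order.

\begin{thm}\label{antichain}
In Theorem \ref{main} with $\lambda\geq\kappa$, the following can be arranged as well.
Every non $\sigma$-scattered order has $2^{\aleph_0}$ non $\sigma$-scattered suborders, none
of which embeds into another, such that no non $\sigma$-scattered order embeds into more than
$\aleph_1$ of them.
\end{thm}

The arguments of \cite{Moore,LRM} destroy minimal Aronszajn lines by means of
$2^{\aleph_0}<2^{\aleph_1}$. For a large continuum we use random reals instead, deleting each
node of a special tree with a small probability. Laver's work on random reals and Souslin
trees \cite{Laver87} makes enough trees special. To use strong compactness we isolate an
iterable property of forcings which can be applied inside an ultrapower that does not contain
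the order being reflected. For CH we keep Moore's weak diamond argument, but replace his
uniformization forcing by a coding forcing with this property.

Section \ref{prelim} collects background. Section \ref{random} treats random suborders.
Section \ref{preserve} contains the preservation and reflection theorems, and Section
\ref{countable} introduces two forcings with countable conditions. The three theorems are
proved in Section \ref{consistency}, and Section \ref{questions} lists what remains open.

\section{Preliminaries}\label{prelim}

The underlying set of a linear order is always a set of ordinals. A \emph{model} is a
countable $N\prec H(\theta)$, with $\theta$ regular and sufficiently large, and $\delta$
denotes $N\cap\omega_1$. A model containing a forcing is understood to contain the parameters
from which the forcing is defined.

\begin{defn}
Suppose $\eta\in N$ is an ordinal, $Z\subseteq N\cap\eta$ and $w:Z\to2$. Then $N$
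\emph{guesses} $w$ if $w=\chi_d\res Z$ for some set $d\in N$. The \emph{trace} of $x\in L$ on
a set $A$ is the characteristic function of $\{y:y<_Lx\}$, restricted to $A\cap L$. We say
that $N$ \emph{captures} $x$ if it guesses the trace of $x$ on $N$, and that $N$ captures $L$
if it captures every $x\in L$.
\end{defn}

If $d$ guesses the trace of $x$, then $d\cap L$ is an initial segment of $L$ by elementarity.
So this is the notion of capturing from \cite{IM}. We also apply it to uncountable elementary
submodels.

\begin{thm}\cite{IM}\label{IMthm}
If $L$ is $\sigma$-scattered, every model containing $L$ captures $L$. Otherwise
stationarily many models fail to capture $L$.
\end{thm}

\begin{lem}\label{embed}
Let $f:K\to L$ be an embedding in $N$ and let $x\in K$. Then $N$ captures $x$ if and only if
it captures $f(x)$. If it does not, then for $y\in N\cap L$ we have $y<f(x)$ if and only if
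$y\leq f(k)$ for some $k\in N\cap K$ below $x$.
\end{lem}

\begin{proof}
We may take $f$ to be an inclusion. A set guessing the trace of $x$ in $L$ also guesses it in
$K$. Conversely, let $c\in N$ be an initial segment of $K$ guessing the trace in $K$. If
$x\in c$, the downward closure of $c$ guesses the trace in $L$. If $x\notin c$, the set of
strict lower bounds of $K\setminus c$ does. Finally, suppose $x$ is not captured and $y<x$ is
in $N$. The set $\{k\in K:k<y\}$ does not guess the trace of $x$, so $y\leq k<x$ for some
$k\in N\cap K$.
\end{proof}

Suppose that $L$ has underlying set $\omega_1$. Let $t_x\in2^x$ be the trace of $x$ on the
ordinal $x$, and put
\[
T(L)=\{t_x\res\alpha:\alpha\leq x<\omega_1\}.
\]
Subtrees of $2^{<\omega_1}$ are downward closed, and \emph{branches} have length $\omega_1$.
If $U\subseteq T(L)$ is a subtree with countable levels, let $x(u)$ be the least $x$ with
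$u\subseteq t_x$, and let $L_U=\{x(u):u\in U\}$.

\begin{lem}\label{tree}
Let $L$ and $U$ be as above and let $N$ be a model containing them.
\begin{enumerate}
\item $N$ captures $x\geq\delta$ if and only if $t_x\res\delta$ lies on a branch of $T(L)$
that belongs to $N$.
\item $N$ captures $L_U$ if and only if every node of $U$ of height $\delta$ lies on a branch
of $U$ that belongs to $N$.
\item If $T(L)$ has an uncountable level, then $L$ has a suborder $K$ such that $K$ contains a
copy of an uncountable set of reals and, after enumerating $K$ in type $\omega_1$, the tree
$T(K)$ has no branch.
\end{enumerate}
\end{lem}

\begin{proof}
If $d\in N$ and $\chi_d\res\delta$ lies in a tree from $N$, then $\chi_d\res\omega_1$ is a
branch of that tree by elementarity. This gives (1). It also gives (2), because $x(u)\in N$
when $|u|<\delta$, while otherwise $x(u)$ has trace $u\res\delta$.

For (3), take $\aleph_1$ points with distinct traces on some $\alpha<\omega_1$. They embed
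into the reals. Let $K$ consist of these points together with $\alpha$. For large $\beta$,
each node of $T(K)$ of height $\beta$ is the trace of only one point $\geq\beta$, and so has
no extensions of arbitrarily large height.
\end{proof}

Let $\Bb_\Lambda$ be the measure algebra of $2^\Lambda$, with measure $\mu$ and generic point
$r$. The algebra $\Bb_0$ is trivial. An event is given by a Borel code and countably many
coordinates, and is reinterpreted accordingly in forcing extensions. Boolean values are
written $\|\cdot\|$.

\begin{lem}\label{majority}
Let $Z\subseteq N\cap\eta$ and $w:Z\to2$.
\begin{enumerate}
\item Suppose $\nu\in N$ is a finitely additive probability measure on the clopen subsets of
$2^\eta$. If the cylinders given by $w\res s$, for finite $s\subseteq Z$, have measures
bounded away from $0$, then $N$ guesses $w$.
\item If $\Lambda\in N$ and $N$ does not guess $w$, then $\Bb_\Lambda$ forces that $N[r]$ does
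not guess $w$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $s$ whose cylinder has measure less than twice the infimum. Conditioned on
this cylinder, each coordinate $y\in Z$ takes the value $w(y)$ with probability greater than
$1/2$. The set of $y<\eta$ for which the value $1$ has conditional probability greater than
$1/2$ is in $N$ and guesses $w$. For (2), apply (1) to the distribution of $\chi_{\dot d}$,
for each name $\dot d\in N$.
\end{proof}

A random extension has many models which are not of the form $N[r]$. The next lemma lets us
ignore them.

\begin{lem}\label{ground}
Suppose $b\in\Bb_\Lambda$ is nonzero and forces that $\dot L$ is not $\sigma$-scattered. For
every $z$ there are a model $N$ containing $z$, an ordinal $x$, and a nonzero $b'\leq b$
forcing that $x\in\dot L$ and that $N[r]$ does not capture $x$.
\end{lem}

\begin{proof}
By Lemma \ref{embed} we may strengthen $b$ and pass to a suborder. So assume that the
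underlying set of $\dot L$ is a cardinal $\eta$, and that $b$ forces all suborders of smaller
cardinality to be $\sigma$-scattered. Fix an increasing sequence
$\langle M_\xi:\xi<\cf\eta\rangle$ of elementary submodels of $H(\theta)$ of size less than
$\eta$, containing $z$, $\Lambda$ and $\dot L$, whose union includes $\eta$.

Work in $V[r]$, with $r\in b$. Take a model $N'$ containing all these objects and $r$ which
fails to capture some $x$. Let $M$ be the union of the $M_\xi$ with
$\xi<\sup(N'\cap\cf\eta)$. Then $M\in V$ and $N'\cap\eta\subseteq M$.

We claim that $M[r]$ does not capture $x$. Suppose that $c\subseteq\eta$ guesses the trace of
$x$ on $M$, where $c\in M_\gamma[r]$ and $\gamma\in N'$. Let $A=M_\gamma\cap\eta$. Distinct
subsets of $\eta$ in $M_\gamma[r]$ differ on $A$. For each such subset whose restriction to
$A$ is the trace of a point, choose one such point. This gives a suborder $K\in N'$ of size
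less than $\eta$. Let $y\in K$ be the point chosen for $c$. As $K$ is $\sigma$-scattered, $N'$
captures $y$. Hence $x$ and $y$ have different traces on $N'$, and some $y'\in N'$ lies weakly
between them. The points $x$, $y$, $y'$ have the same trace on $A$. So $c$ is definable from
$y'$ and $M_\gamma[r]$, and $c\in N'$. Then $N'$ captures $x$, a contradiction.

Let $b'\leq b$ force the claim for this $M$ and $x$. By the countable chain condition, each
name $\dot d\in M$ is forced by $b'$ to disagree with the trace of $x$ somewhere on a fixed
countable subset of $M\cap\eta$. Take a countable $N\prec M$ which contains $z$, $\Lambda$ and
$\dot L$ and includes these subsets for all of its names.
\end{proof}

We need two iteration theorems of Shelah; see also \cite{Abraham}. A forcing $P$ is
\emph{$(<\!\omega_1)$-proper} if, for every countable continuous $\in$-tower of models, each
condition in the first model has an extension generic for all of them.

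A \emph{simple completeness system} uses a fixed formula to assign a set $X_u$ of
$\bar N$-generic filters on $\bar P$ containing $\bar p$ to each countable transitive
$\bar N$, each $\bar p\in\bar P\in\bar N$ and each real $u$. Any countably many of the sets
$X_u$ are required to have a common element. The forcing $P$ is \emph{Dee-complete} if there
is such a system with the following property: whenever $(\bar N,\bar P,\bar p)$ is the
transitive collapse of $(N,P,p)$ for a model $N$, there is a $u$ such that every filter in
$X_u$ pulls back to a subset of $P$ with a lower bound. All $\sigma$-closed forcings are
$(<\!\omega_1)$-proper and Dee-complete.

\begin{thm}\cite[V.7.1]{Shelah}\label{nnr}
A countable support iteration of $(<\!\omega_1)$-proper, Dee-complete forcings adds no reals.
\end{thm}

The \emph{$\aleph_2$-p.i.c.} concerns isomorphisms $h:N\to N'$ between models containing $P$
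which are the identity on $N\cap N'$ and are suitably placed relative to $\omega_2$. (We will
not use the last restriction.) It asks that every $p\in P\cap N$ have an $N$-generic extension
forcing that $s\in\dot G$ is equivalent to $h(s)\in\dot G$ for all $s\in P\cap N$.

\begin{thm}\cite[VIII.2]{Shelah}\label{pic}
Proper forcings of size $\aleph_1$ have the $\aleph_2$-p.i.c. Under CH, a countable support
iteration of length at most $\omega_2$ of forcings with the $\aleph_2$-p.i.c.\ has the
$\aleph_2$-c.c., and it preserves CH if its length is less than $\omega_2$.
\end{thm}

\section{Random suborders}\label{random}

The following definition adapts Baumgartner's way of specializing trees with few branches
\cite{Baum83}.

\begin{defn}
A linear order $L$ on $\omega_1$ is \emph{special} if there are $b_i\in2^{\omega_1}$
$(i<\omega_1)$ such that
\[
T^*=\{t\in T(L):t\not\subseteq b_i\text{ for all }i<|t|\}
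\]
is a union of countably many antichains.
\end{defn}

Suppose $L$ is special, and partition $T^*$ into antichains $A_n$ $(n<\omega)$. For $t\in A_n$
choose an event $e_t\in\Bb_\Lambda$ of measure $2^{-n-2}$, with the $e_t$ supported on
pairwise disjoint countable sets of coordinates. The associated \emph{random suborder}
$\dot L'$ consists of those $x$ such that no $e_t$ with $t\subseteq t_x$ occurs. A chain meets
each $A_n$ at most once, so every $x$ belongs to $\dot L'$ with probability at least $1/2$.

\begin{prop}\label{percolate}
$\Bb_\Lambda$ forces that no non $\sigma$-scattered order of the ground model embeds into
$\dot L'$.
\end{prop}

\begin{proof}
Suppose $K$ is not $\sigma$-scattered and a nonzero $a$ forces that $\dot f:K\to\dot L'$ is an
embedding. Take a model $N$ containing all the objects above which fails to capture some
$x\in K$. By Lemmas \ref{majority} and \ref{embed}, $a$ forces that $N[r]$ captures neither
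$x$ nor $\dot f(x)$. So $a$ forces that the trace of $\dot f(x)$ on $\delta$ is a node of
$T^*$. Choose $t\in T^*$ of height $\delta$ such that
\[
a'=a\wedge\|\text{the trace of $\dot f(x)$ on $\delta$ is $t$}\|\neq0.
\]
By Lemma \ref{embed}, for $y<\delta$ we have
\[
a\wedge\|y<_L\dot f(x)\|=a\wedge\bigvee\{\|y\leq_L\dot f(k)\|:k\in N\cap K,\ k<_Kx\}.
\]
Thus $a'$ is a countable Boolean combination of events in $N$, and is supported on
$N\cap\Lambda$. Since $t\notin N$, the support of $e_t$ is disjoint from $N$. Hence
$a'\wedge e_t\neq0$. This event forces $\dot f(x)\notin\dot L'$, a contradiction.
\end{proof}

\begin{cor}\label{many}
Let $\lambda\geq\aleph_2$ and let $r$ be $\Bb_\lambda$-generic. In $V[r]$, every special non
$\sigma$-scattered order $L$ has non $\sigma$-scattered suborders $L_i$ $(i<\lambda)$, none of
which embeds into another, such that no non $\sigma$-scattered order embeds into more than
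$\aleph_1$ of them. In particular $L$ is not minimal.
\end{cor}

\begin{proof}
Take $I\in V$ of size $\aleph_1$ such that $L$ is in $V[r\res I]$ and is special there. In
$V$, partition $\lambda\setminus I$ into sets $I_{i,k}$ $(i<\lambda,\ k<\omega)$ of size
$\aleph_1$. Let $L_{i,k}$ be a random suborder over $V[r\res I]$ that uses the coordinates
$I_{i,k}$. By independence $L=\bigcup_kL_{i,k}$ for each $i$. So some $L_i=L_{i,k(i)}$ is not
$\sigma$-scattered.

Suppose $J\in V$ includes $I$ and is disjoint from $I_{i,k(i)}$. Proposition \ref{percolate},
applied over $V[r\res J]$, shows that no non $\sigma$-scattered $K\in V[r\res J]$ embeds into
$L_i$. This covers $K=L_{i'}$ for $i'\neq i$. Also, every order on $\omega_1$ lies in some
$V[r\res J]$ with $|J|=\aleph_1$, which gives the other assertion.
\end{proof}

We now make orders special. The next lemma and the forcing that follows it are versions of
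Laver's argument in \cite{Laver87}. We give the proofs because we need a stronger chain
condition.

\begin{lem}\label{laver}
Let $\dot<$ be a $\Bb_{\omega_1}$-name for a tree ordering of $\omega_1$ with no uncountable
chain, and let $e(\alpha,\beta)=\|\alpha,\beta\text{ are comparable}\|$. Suppose $F_\xi$
$(\xi<\omega_1)$ are pairwise disjoint finite sets and $\ep>0$. Then there is an infinite set
of indices such that $\mu(e(\alpha,\beta))<\ep$ whenever $\alpha\in F_\xi$ and
$\beta\in F_\zeta$ for distinct $\xi,\zeta$ in the set.
\end{lem}

\begin{proof}
By $\omega_1\to(\omega_1,\omega)^2$ it suffices to find two such indices. Suppose there are
none. Each $\alpha$ has only countably many possible predecessors. After thinning out, we may
therefore assume that $F_\xi=\{\alpha^i_\xi:i<n\}$ and that
$\|\alpha^j_\zeta\mathbin{\dot<}\alpha^i_\xi\|=0$ for $\xi<\zeta$. Fix a uniform ultrafilter
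$\mathcal{V}$ on $\omega_1$. There are $i,j<n$ such that for uncountably many $\xi$ the
measure
\[
\nu_\xi(a)=\lim_{\zeta\to\mathcal{V}}\mu(a\wedge\|\alpha^i_\xi\mathbin{\dot<}\alpha^j_\zeta\|)
\]
has total mass at least $\ep$. It is countably additive because $\nu_\xi\leq\mu$. For these
$\xi$, the Hahn decomposition gives $a_\xi\neq0$ such that $\nu_\xi(a)\geq\ep\mu(a)/2$ for all
$a\leq a_\xi$.

Some condition forces that $\dot Y=\{\alpha^i_\xi:r\in a_\xi\}$ is uncountable. Suppose
$a\neq0$ forces that $\alpha^i_{\xi_1},\dots,\alpha^i_{\xi_m}$ form an antichain in $\dot Y$.
For each $\zeta$, the events $a\wedge\|\alpha^i_{\xi_k}\mathbin{\dot<}\alpha^j_\zeta\|$ are
pairwise disjoint. Hence $m\ep\mu(a)/2\leq\mu(a)$. So $\dot Y$ has no infinite antichain, and
by $\omega_1\to(\omega_1,\omega)^2$ it has an uncountable chain. This is a contradiction.
\end{proof}

A forcing $P$ is \emph{Y-c.c.} \cite{CZ} if for every model $N$ containing $P$ and every
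$q\in P$, there is a filter $F\in N$ on $\RO(P)$ containing all elements of $\RO(P)\cap N$
above $q$. Such forcings are c.c.c.\ \cite[Theorem 2.1]{CZ}.

\begin{prop}\label{specialize}
Let $\dot L$ be a $\Bb_{\omega_1}$-name for a linear order on $\omega_1$, and suppose $a$
forces that $T(\dot L)$ has at most $\aleph_1$ branches. There is a Y-c.c.\ forcing of size
$\aleph_1$ in whose extension $a$ forces that $\dot L$ is special.
\end{prop}

\begin{proof}
Let $\dot b_i$ $(i<\omega_1)$ be forced by $a$ to include all the branches. Then $a$ forces
that $T^*$ has no uncountable chain, since $T^*$ meets $b_i$ only at heights $\leq i$. Choose
$\dot<$ as in Lemma \ref{laver} so that $a$ forces it to contain a copy of $T^*$.

Let $S$ consist of the finite partial functions $p:\omega_1\times\omega\to\omega$ such that,
for all $(\beta,m)\in\dom p$,
\[
\mu\Big(\bigvee\{e(\alpha,\beta):\alpha<\beta,\ p(\alpha,m)=p(\beta,m)\}\Big)<2^{-m}.
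\]
Order $S$ by extension. The generic is a total function $c$. In a further random extension,
let $A_{m,k}$ be the set of $\beta$ with $c(\beta,m)=k$ which are incomparable with every
smaller ordinal $\alpha$ satisfying $c(\alpha,m)=k$. Each $A_{m,k}$ is an antichain. Each
$\beta$ lies in $\bigcup_kA_{m,k}$ with probability at least $1-2^{-m}$. So these antichains
cover $\omega_1$.

We verify the Y-c.c.\ by the method of \cite[Section 3]{CZ}. Given $N$ and $q$, let
$q_0=q\res(\delta\times\omega)$ and $n=|q|+1$. Let $\ep>0$ be a rational such that $q$
satisfies the displayed inequalities with $2^{-m}-\ep$ in place of $2^{-m}$. Call
$s\in\RO(S)$ \emph{large} if for every $\gamma<\omega_1$ there is a $p\leq s$ of size at most
$n$ which extends $q_0$, satisfies these stronger inequalities, and has
$\dom(p\setminus q_0)\subseteq(\omega_1\setminus\gamma)\times\omega$. The set of large
elements is in $N$. By elementarity it contains every $s\in N$ above $q$.

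It remains to see that large elements $s_1,\dots,s_k$ have a common lower bound. Choose
witnesses $p^i_\xi\leq s_i$ for $\xi<\omega_1$ so that the sets $F_\xi$ of countable ordinals
used by $\bigcup_i(p^i_\xi\setminus q_0)$ are increasing blocks above the ordinals used by
$q_0$. Apply Lemma \ref{laver} with $\ep/(kn)$ to get $\xi_1<\dots<\xi_k$. Then
$\bigcup_ip^i_{\xi_i}$ is a condition.
\end{proof}

\section{A preservation theorem}\label{preserve}

\begin{defn}
Let $N$ be a model containing $\Lambda$. A \emph{pattern} over $N$ is a pair $\pi=(b,\dot w)$,
where $b\in\Bb_\Lambda$ and $\dot w$ is a $\Bb_\Lambda$-name for a function from $Z$ to $2$,
for some fixed $Z\subseteq N\cap\eta$ with $\eta\in N$. We say that $N$ \emph{misses} $\pi$ if
$b$ forces that $N[r]$ does not guess $\dot w$.

A forcing $P$ is \emph{$\Lambda$-faithful} if the following holds for every model $N$
containing $P$ and $\Lambda$. Given $p\in P\cap N$ and countably many patterns missed by $N$,
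there is an $N$-generic $q\leq p$ forcing that $N[\dot G]$ misses all of them.
\end{defn}

For $\Lambda=0$, a missed pattern with $b=1$ is just a function which $N$ does not guess. By
Theorem \ref{IMthm}, a $0$-faithful forcing keeps every non $\sigma$-scattered order non
$\sigma$-scattered.

Let $\dot d\in N$ be a $P$-name for a $\Bb_\Lambda$-name for a subset of $\eta$, and let
$\ep>0$ be rational. A condition \emph{secures} $(\dot d,\pi,\ep)$ if
\[
\mu(b\wedge\|\chi_{\dot d}\res Z=\dot w\|)<\ep
\]
holds in $V[G]$ for every generic $G$ which contains the condition and is $N$-generic.

\begin{lem}\label{secure}
Suppose $N$ misses $\pi$ and $F\in N$ is an ultrafilter on $\RO(P)$. Then some element of
$F\cap N$ secures $(\dot d,\pi,\ep)$. In particular, every $p\in P\cap N$ has an extension in
$N$ which secures $(\dot d,\pi,\ep)$.
\end{lem}

\begin{proof}
For a $P$-name $\dot s$ for a real in a fixed bounded interval, let $\lim_F\dot s$ be the
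supremum of the rationals $v$ with $\|\dot s\geq v\|\in F$. This operation is linear and
monotone. For a finite partial function $u:\eta\to2$, let $\dot e_u$ be the $P$-name for the
event $\|u\subseteq\chi_{\dot d}\|$. The measure $a\mapsto\lim_F\mu(a\wedge\dot e_u)$ on the
ground model algebra $\Bb_\Lambda$ is dominated by $\mu$. So it has a density $g_u$ with
$0\leq g_u\leq1$. The map $u\mapsto g_u$ can be taken in $N$.

In $V[r]$, the numbers $g_u(r)$ define a finitely additive probability measure on the clopen
subsets of $2^\eta$, and this measure belongs to $N[r]$. By Lemma \ref{majority}(1), $b$
forces that $\inf_sg_{\dot w\res s}(r)=0$, where $s$ ranges over the finite subsets of $Z$.
By dominated convergence there is an $s$ such that, with $b_u=b\wedge\|\dot w\res s=u\|$,
\[
\sum_{u\in2^s}\int_{b_u}g_u\,d\mu<\ep/3.
\]

Let $\phi_u$ be the conditional expectation of the indicator of $b_u$ with respect to the
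coordinates in $N\cap\Lambda$. Choose rational step functions $\psi_u\in N$ such that
$\sum_u\int|\phi_u-\psi_u|\,d\mu<\ep/3$. The name $\dot m=\sum_u\int_{\dot e_u}\psi_u\,d\mu$
is in $N$. Since each $g_u$ is supported on $N\cap\Lambda$,
\[
\lim\nolimits_F\dot m=\sum_u\int\psi_ug_u\,d\mu<2\ep/3.
\]
Thus $e=\|\dot m<2\ep/3\|$ is in $F\cap N$. If $G$ is $N$-generic, then each $e_u$ with
$u\in2^s$ is supported on $N\cap\Lambda$. If also $e\in G$, we get
$\sum_u\mu(b_u\wedge e_u)\leq m+\ep/3<\ep$. So $e$ secures the triple. For the last
assertion, choose $F\in N$ containing $p$.
\end{proof}

\begin{prop}\label{faithful}
All $\sigma$-closed forcings and all Y-c.c.\ forcings are $\Lambda$-faithful. A countable
support iteration of $\Lambda$-faithful forcings is $\Lambda$-faithful.
\end{prop}

\begin{proof}
Fix $N$ and countably many patterns that it misses. There are only countably many triples
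$(\dot d,\pi,\ep)$ to secure. If $P$ is $\sigma$-closed, build a decreasing sequence in $N$
which meets the dense sets of $N$ and secures every triple, and take a lower bound.

Suppose $P$ is Y-c.c., so that every generic filter is $N$-generic. Suppose some $q$ forces
$\mu(b\wedge\|\chi_{\dot d}\res Z=\dot w\|)\geq\ep$. Take the filter given by the Y-c.c.\ for
$q$, and extend it to an ultrafilter $F\in N$. Let $e\in F\cap N$ secure the triple. Then
$q\leq\neg e$, so $\neg e\in F$, which is absurd.

For iterations we add one requirement to the usual proof that properness is preserved, in the
spirit of \cite[III.8.5]{Shelah}. Call $q\in P_\beta$ \emph{good} if it is $N$-generic and
forces that $N[\dot G_\beta]$ misses the given patterns. We prove the following by induction
on $\gamma\in N$. Suppose $\beta<\gamma$ is in $N$, $q\in P_\beta$ is good, and $q$ forces
that $\dot p\in P_\gamma\cap N$ and $\dot p\res\beta\in\dot G_\beta$. Then there is a good
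$q'\in P_\gamma$ with $q'\res\beta=q$ which forces $\dot p\in\dot G_\gamma$.

The successor step is the definition of faithfulness. For limit $\gamma$, take
$\beta=\beta_0<\beta_1<\cdots$ cofinal in $N\cap\gamma$, and put $q_0=q$ and
$\dot p_0=\dot p$. Suppose that $q_n\in P_{\beta_n}$ is good and forces
$\dot p_n\res\beta_n\in\dot G_{\beta_n}$. In $V[G_{\beta_n}]$, apply Lemma \ref{secure} to
$N[G_{\beta_n}]$ and $P_\gamma/G_{\beta_n}$. This gives $p_{n+1}\leq p_n$ in $N$, with
$p_{n+1}\res\beta_n\in G_{\beta_n}$, which secures the $n$th triple. We may also place
$p_{n+1}$ in the $n$th dense open subset of $P_\gamma$ from $N$. The induction hypothesis
extends $q_n$ to a good $q_{n+1}\in P_{\beta_{n+1}}$ forcing
$\dot p_{n+1}\res\beta_{n+1}\in\dot G_{\beta_{n+1}}$. As usual, $\bigcup_nq_n$ forces every
$\dot p_n$ into $\dot G_\gamma$. It is therefore good.
\end{proof}

\begin{lem}\label{branches}
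Suppose $P$ is $\Lambda$-faithful and $\dot T$ is a $\Bb_\Lambda$-name for a subtree of
$2^{<\omega_1}$ with countable levels. Then every branch of $T$ in $V[G][r]$ lies in $V[r]$.
\end{lem}

\begin{proof}
Take a model $N$ containing $\dot T$, a given condition, and a name $\dot d$ for a potential
branch. Let $\dot t_n$ $(n<\omega)$ name elements of $2^\delta$ which include level $\delta$
of $\dot T$. Put $b_n=\|N[r]\text{ does not guess }\dot t_n\|$. Apply faithfulness to the
patterns $(b_n,\dot t_n)$. In the resulting extension, if $d$ is a branch then
$d\res\delta=t_n$ for some $n$, and necessarily $r\notin b_n$. So $d\res\delta=d'\res\delta$
for some $d'\in N[r]\cap2^{\omega_1}$. By elementarity of $N[G][r]$ we have $d=d'$.
\end{proof}

\begin{thm}\label{reflect}
Let $\kappa$ be strongly compact and let $\Lambda$ be an ordinal. Let $P$ be a countable
support iteration of length $\kappa$ of $\Lambda$-faithful forcings, with all proper initial
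segments in $V_\kappa$, which forces $\kappa=\aleph_2$. Then $P*\dot\Bb_\Lambda$ forces that
every non $\sigma$-scattered order has a non $\sigma$-scattered suborder of cardinality
$\aleph_1$.
\end{thm}

\begin{proof}
Let $G$ be $P$-generic. Suppose that in $V[G]$ some $b_0\neq0$ forces that $\dot L$ is a
counterexample with underlying set $\eta\geq\kappa$. Let $j:V\to M$ be the ultrapower by a
fine $\kappa$-complete ultrafilter on $[\eta]^{<\kappa}$. There is an $X\in M$ with
$j[\eta]\subseteq X\subseteq j(\eta)$ and $|X|^M<j(\kappa)$. The forcing $P$ is $\kappa$-c.c.,
so $M[G]$ is closed under $\omega$-sequences in $V[G]$. We have $j(P)=P*\dot Q$, and $Q$ is
$j(\Lambda)$-faithful in $M[G]$ by elementarity and Proposition \ref{faithful}.

For $a\in\Bb_\Lambda$ in $V[G]$, let $j(a)\in\Bb_{j(\Lambda)}$ be the event with the same
Borel code and with its coordinates moved by $j$. It lies in $M[G]$, and it is the image of
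$a$ under any lift of $j$ to $V[G]$.

Fix a large $\chi$. In $V[G]$, apply Lemma \ref{ground} to get $N$, $x$ and $b\leq b_0$. We
take $N$ to contain $j\res\eta$, $j\res\Lambda$, $X$, $Q$, $G$, $H(\chi)^{M[G]}$, and the
image under $j$ of a $P$-name for $\dot L$. Then $N_0=N\cap H(\chi)^{M[G]}$ is a model in the
sense of $M[G]$. Put $Z=j[N\cap\eta]\subseteq N_0$, and define $\dot w$ on $Z$ by
\[
\|\dot w(j(y))=1\|=j(\|y<_{\dot L}x\|).
\]
The pattern $\pi=(j(b),\dot w)$ is a countable object, so it belongs to $M[G]$.

We claim that $N_0$ misses $\pi$. If not, there is an $r^*\in j(b)$, generic for
$\Bb_{j(\Lambda)}$ over $V[G]$, such that some $d\in N_0[r^*]$ guesses $w$. Let
$r=r^*\circ j\res\Lambda$, so that $r\in b$. The set $j^{-1}[d]\cap\eta$ is in $N[r^*]$ and
guesses the trace of $x$. But $V[G][r^*]$ is a measure algebra extension of $V[G][r]$, so
$N[r]$ captures $x$ by Lemma \ref{majority}(2). This contradicts the choice of $b$.

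By faithfulness there is an $M[G]$-generic $H\subseteq Q$ such that $N_0[H]$ misses $\pi$.
Lift $j$ to $V[G]\to M[G][H]$, and let $r^*\in j(b)$ be generic over $M[G][H]$. In
$M[G][H][r^*]$ we have $|X|\leq\aleph_1$. So by elementarity the order named by $j(\dot L)$ is
$\sigma$-scattered on $X$. This suborder belongs to $N_0[H][r^*]$, which must therefore
capture $j(x)$. The trace of $j(x)$ on $Z$ is $w$, a contradiction.
\end{proof}

\section{Two forcings with countable conditions}\label{countable}

\subsection*{Thinning out a family of branches}
Our first forcing is modeled on the standard way of adding a Kurepa tree. Let $\Bcal$ be a
nonempty family of functions from $\omega_1$ to $\omega_1$. For $A\subseteq\Bcal$ write
$A\res\alpha=\{f\res\alpha:f\in A\}$. The conditions of $Q(\Bcal)$ are the pairs $(\alpha,A)$
with $\alpha<\omega_1$ and $A\subseteq\Bcal$ countable and nonempty. Put
$(\beta,B)\leq(\alpha,A)$ if $\beta\geq\alpha$, $B\supseteq A$ and $B\res\alpha=A\res\alpha$.
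Let $\Ucal$ be the union of the second coordinates of the generic filter. Then $(\alpha,A)$
forces $\Ucal\res\alpha=A\res\alpha$.

This forcing is $\sigma$-closed. If $(\alpha_n,A_n)$ is a decreasing sequence in $N$ meeting
all dense sets of $N$, and $A=\bigcup_nA_n$, then $(\delta,A)$ is a lower bound which forces
\begin{equation}\label{cover}
\Ucal\res\delta=(\Ucal\cap N)\res\delta.
\end{equation}
If $h:N\to N'$ is as in the definition of the $\aleph_2$-p.i.c., then
$h(f)\res\delta=f\res\delta$ for $f\in A$. So $(\delta,A\cup h[A])$ is below both the sequence
and its image, and $Q(\Bcal)$ has the $\aleph_2$-p.i.c.

\begin{prop}\label{thin}
Assume one of the following.
\begin{enumerate}
\item[(i)] CH holds, $\Lambda\geq\omega_1$, $\dot L$ is a $\Bb_{\omega_1}$-name for an order
on $\omega_1$, and a nonzero $b\in\Bb_{\omega_1}$ forces that $T(\dot L)$ has at least
$\aleph_2$ branches.
\item[(ii)] $\Lambda=0$, $b=1$, $L$ is a non $\sigma$-scattered order on $\omega_1$, and
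$T(L)$ has countable levels and no Aronszajn subtree.
\end{enumerate}
Then there is a $\sigma$-closed $Q$ with the $\aleph_2$-p.i.c.\ and the following property.
Let $\dot R$ name a $\Lambda$-faithful forcing, which in case (i) preserves $\omega_2$. After
forcing with $Q*\dot R$, the condition $b\in\Bb_\Lambda$ forces that $L$ has a non
$\sigma$-scattered suborder into which it does not embed.
\end{prop}

\begin{proof}
We first observe the following.
\begin{itemize}
\item[$(\ast)$] For every $z$ there are a model $N$ containing $z$ and a name $\dot t$ such
that $b$ forces $\dot t$ to be a node of $T(\dot L)$ of height $\delta$, and $N$ misses
$(b,\dot t)$.
\end{itemize}
In case (ii) this is Theorem \ref{IMthm}. In case (i), take a continuous $\in$-chain
$\langle N_\xi:\xi<\omega_1\rangle$ of models containing $z$. Let $\dot f$ be forced by $b$ to
be a branch outside $\bigcup_\xi N_\xi[r]$. For each name $\dot d$ in some $N_\xi$, the
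countable chain condition gives an $\alpha<\omega_1$ such that $b$ forces
$\dot f\res\alpha\neq\chi_{\dot d}\res\alpha$. Hence $N_\delta$ and $\dot f\res\delta$ are as
required for a club of $\delta$. The same argument without names shows that $L_U$ is not
$\sigma$-scattered whenever $U$ has at least $\aleph_2$ branches.

Next we define $Q$, and a subtree $U$ with countable levels such that $L_U$ is not
$\sigma$-scattered in the final extension.

\emph{Case} (i). Take $\aleph_2$ names forced by $b$ to be distinct branches. Identify such a
name $\dot f$ with the function $\alpha\mapsto b\wedge\|\dot f(\alpha)=1\|$, and use CH to
identify $\Bb_{\omega_1}$ with $\omega_1$. These functions have only $\aleph_1$ proper initial
segments. After discarding $\aleph_1$ of the functions, we get a family $\Bcal$ in which every
proper initial segment of a member is shared by $\aleph_2$ members. Let $Q=Q(\Bcal)$. By
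density $\Ucal$ is unbounded in an enumeration of $\Bcal$ of type $\omega_2$. Let $U$ consist
of the proper initial segments of the branches named in $\Ucal$. It has $\aleph_2$ branches in
the final extension, so $L_U$ is not $\sigma$-scattered there.

\emph{Case} (ii). For $t\in T(L)$, let $t^+$ be the extension of $t$ to $\omega_1$ by the
constant value $2$. Let $\Bcal$ consist of these functions and the branches of $T(L)$. Let $U$
be the set of nodes of $T(L)$ which are initial segments of members of $\Ucal$. Take $N$ and
$t$ from $(\ast)$, with $L$ and $\Bcal$ in $N$.

Suppose $p=(\alpha,A)\in N$ satisfies $t\res\alpha\in A\res\alpha$, and $D\in N$ is dense. We
claim that some $(\beta,B)\leq p$ in $D\cap N$ satisfies $t\res\beta\in B\res\beta$. Let $W$
be the set of nodes $u$ comparable with $t\res\alpha$ for which no $(\beta,B)\leq p$ in $D$
has $\beta\leq|u|$ and $u\res\beta\in B\res\beta$. This is a subtree in $N$. If the claim
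fails, then $W$ contains $t\res\xi$ for all $\xi<\delta$. So $W$ is uncountable and has a
branch $f$. An extension of $(\alpha,A\cup\{f\})$ in $D$ now contradicts the definition of
$W$.

By the claim there is a decreasing sequence $(\alpha_n,A_n)$ in $N$, meeting all dense sets of
$N$, with $t\res\alpha_n\in A_n\res\alpha_n$. Its lower bound
$q=(\delta,\{t^+\}\cup\bigcup_nA_n)$ is $N$-generic and forces $t\in U$. No branches are
added, by Lemma \ref{branches}, so $q$ forces that $N[\dot G]$ does not capture $x(t)$. Let
$Q$ be the part of $Q(\Bcal)$ below $q$. Then $L_U$ is not $\sigma$-scattered after forcing
with $Q$, and $R$ preserves this.

\smallskip
Finally, in either case, suppose that some $(p,\dot s)\in Q*\dot R$ forces that an embedding
of $L$ into $L_U$ exists with positive probability below $b$. Take $N$ and $\dot t$ from
$(\ast)$, with all relevant names in $N$. Build a decreasing sequence in $Q\cap N$ below $p$
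which meets the dense sets of $N$ and secures all triples for the pattern $(b,\dot t)$. Take
the lower bound which forces \eqref{cover}. Then extend $\dot s$ using the faithfulness of
$R$, and choose $r\in b$ for which the embedding exists.

We obtain an extension $N^*$ of $N$, with the same ordinals, which contains the embedding and
does not guess $t$. By \eqref{cover}, every node of $U$ of height $\delta$ lies on a branch of
$U$ in $N^*$. (In case (ii), a member of $\Bcal\cap N$ which omits the value $2$ below
$\delta$ is a branch.) So $N^*$ captures $L_U$, and hence $L$ by Lemma \ref{embed}. But $t$ is
the trace of a point of $L$, a contradiction.
\end{proof}

\subsection*{Coding on an Aronszajn tree}
Fix an Aronszajn tree $T\subseteq2^{<\omega_1}$. A \emph{labeling} is a pair $(c,\varphi)$,
where $c\subseteq\omega_1$ is closed and $\varphi$ is a partial function from $T$ to
$\omega+1$. We require that $\dom\varphi$ consist of nodes with heights in $c$ and be closed
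under restriction to heights in $c$.

Suppose $\delta$ is a limit point of $c$, $t\in2^\delta$, and $t\res\xi\in\dom\varphi$ for all
$\xi\in c\cap\delta$. We say that $t$ \emph{reads} $0$ if $\varphi(t\res\xi)$ converges to
$\omega$ as $\xi$ approaches $\delta$ in $c$. Otherwise $t$ reads $1$. The labeling
\emph{codes} $g:\omega_1\to2$ if every $t\in\dom\varphi$ whose height $\delta$ is a limit
point of $c$ reads $g(\delta)$.

The next lemma is Moore's argument from \cite{Moore}, adapted to this coding.

\begin{lem}\label{weak}
Assume CH. Let $T$ be an Aronszajn subtree of $T(L)$. Suppose every $g:\omega_1\to2$ is coded
by a labeling of $T$ with uncountable domain. Then $L$ is not minimal.
\end{lem}

\begin{proof}
Given $g$, take such a labeling $(c,\varphi)$ and let $U$ be the downward closure of
$\dom\varphi$. As $U$ has no branch, $L_U$ is not $\sigma$-scattered. If $L$ is minimal, there
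is an embedding $f:L\to L_U$.

Let $N$ be a model containing these objects, and regard $\delta$ as a point of $L$. Then
$f(\delta)\notin N$, so the trace $t$ of $f(\delta)$ on $\delta$ is a node of $U$. Since
$\delta\in c$, we have $t\in\dom\varphi$. By Lemma \ref{tree}, $N$ does not capture
$f(\delta)$. So Lemma \ref{embed} computes $t$ from $L$ and $f\res\delta$. Moreover $t$ reads
$g(\delta)$.

Thus there is a single function, independent of $g$, which for a club of $\delta$ returns
$g(\delta)$ when given the restrictions of $f$, $c$ and $\varphi$ below $\delta$. The weak
diamond principle \cite{DS}, a consequence of CH, says that for any such function this fails
for some $g$.
\end{proof}

We add these labelings by the method of promises \cite[V.6]{Shelah}, applied to subtrees as in
\cite{AS,Moore}. A \emph{demand} is a finite sequence $\tau=\langle(t_i,n_i):i<k\rangle$,
where the $t_i$ are nodes of the same height and the \emph{bounds} $n_i$ are natural numbers.
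Demands are restricted and extended by restricting and extending their nodes, keeping the
bounds. A \emph{promise} is a set $W$ consisting of a nonempty demand, its \emph{root}, and
some extensions of the root. It must be closed under restriction down to the height of the
root, and each element of $W$ must have extensions in $W$ of all greater heights.

Suppose $(c,\varphi)$ is a labeling with $\max c=\alpha$, and $\beta\in c$. The labeling
\emph{respects $\tau$ above $\beta$} if $\tau$ has height at least $\alpha$, each
$t_i\res\alpha$ is in $\dom\varphi$, and $\varphi(t_i\res\xi)\geq n_i$ for all $\xi\in c$
greater than $\beta$. A \emph{witness} for $W$ is a $\tau\in W$ of height $\alpha$ which is
respected above the height of the root; this height is required to be in $c$.

\begin{defn}
A condition in $P(T,g)$ is a triple $p=(c_p,\varphi_p,\Wcal_p)$. Here $(c_p,\varphi_p)$ is a
labeling which codes $g$, the set $c_p$ has a maximum $\alpha_p$, and $\Wcal_p$ is a nonempty
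countable set of promises, each of which has a witness. We put $q\leq p$ if the labeling of
$q$ end-extends that of $p$ and $\Wcal_q\supseteq\Wcal_p$. We say that $q\leq p$
\emph{respects} $\tau$ if its labeling respects $\tau$ above $\alpha_p$.
\end{defn}

There is a condition with $c_p=\{0\}$: use the promise of all $\langle(t,0)\rangle$ such that
$t$ has uncountably many extensions. We say that $\tau$ \emph{passes through} $p$ if each
$t_i\res\alpha_p$ is in $\dom\varphi_p$.

\begin{lem}\label{step}
For each $p$, all sufficiently large $\beta<\omega_1$ have the following property. If $\tau$
has height $\beta$ and passes through $p$, then there is a $p'\leq p$ such that:
\begin{itemize}
\item $c_{p'}=c_p\cup\{\beta\}$ and $\Wcal_{p'}=\Wcal_p$;
\item $\varphi_{p'}(t_i)=\max\{n_j:t_j=t_i\}$ for each $i$;
\item each promise has a witness in $p'$ that uses none of the $t_i$.
\end{itemize}
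\end{lem}

\begin{proof}
Fix a witness in $p$ for each $W\in\Wcal_p$. By Lemma \ref{laver}, applied to the ground model
tree $T$, this witness has infinitely many extensions in $W$ whose nodes are incomparable
across different extensions. So at every sufficiently large height it has infinitely many
pairwise disjoint extensions in $W$. Let $\beta$ be large enough for all $W\in\Wcal_p$. For
each $W$, choose such an extension of height $\beta$ avoiding the $t_i$, and give its nodes
the label $\omega$. Label the $t_i$ as required.
\end{proof}

Fix a model $N$ containing $P(T,g)$. A \emph{path} is an element of $2^\delta$ whose proper
initial segments are in $T$. We now also allow demands made of paths.

\begin{lem}\label{steer}
Suppose $p\in N$, and $\tau$ is a demand made of paths which passes through $p$.
\begin{enumerate}
\item If $D\in N$ is dense, then some $q\leq p$ in $D\cap N$ respects $\tau$.
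\item Suppose $N$ does not guess $w$, and $\dot d\in N$ names a set of ordinals. Then some
$q\leq p$ in $N$ respects $\tau$ and forces $\chi_{\dot d}(y)\neq w(y)$ for some
$y\in\dom w$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\tau$ is nonempty. For a set $D$ of conditions, let $W(D)$ be the set of
demands $\rho$ extending $\tau\res\alpha_p$ such that no $q\leq p$ in $D$ respects $\rho$.
Suppose $W(D)$ is uncountable. Its elements with uncountably many extensions in $W(D)$ form a
promise with root $\tau\res\alpha_p$, and this promise can be added to $p$. The resulting
condition has no extension in $D$, since such an extension would respect its own witness.

If $D\in N$ and no $q\leq p$ in $D\cap N$ respects $\tau$, then by elementarity
$\tau\res\xi\in W(D)$ whenever $\alpha_p\leq\xi<\delta$. So $W(D)$ is uncountable. This
proves (1).

For (2), let $D^i_y$ be the set of conditions forcing $\chi_{\dot d}(y)=i$. The sets
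$W(D^0_y)$ and $W(D^1_y)$ cannot both be uncountable, since both promises could then be added
to $p$. If (2) fails, then $W(D_y^{1-w(y)})$ is uncountable for every $y\in\dom w$. Hence the
set of $y$ for which $W(D^0_y)$ is uncountable guesses $w$. This set is in $N$, a
contradiction.
\end{proof}

\begin{prop}\label{coding}
$P(T,g)$ is $0$-faithful, $(<\!\omega_1)$-proper and Dee-complete, and has the
$\aleph_2$-p.i.c. It adds a labeling with uncountable domain which codes $g$.
\end{prop}

\begin{proof}
The last assertion follows from properness and Lemma \ref{step}. The others all come from one
construction.

A \emph{selector} for $N$ is a function $\Phi$ defined on the pairs $(W,\rho)\in N$, where $W$
is a promise and $\rho\in W$. Its value is a demand made of paths which extends $\rho$ and
whose restrictions to heights between that of $\rho$ and $\delta$, excluding $\delta$, lie in
$W$. The selector is \emph{correct} if always $\Phi(W,\rho)\in W$. Correct selectors exist by
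the definition of a promise.

Suppose we are given $p_0\in N$, selectors $\Phi_k$ and bits $i_k$ $(k<\omega)$. We build a
decreasing sequence $p_m$ in $N$, together with a growing finite list of demands made of
paths. We call these demands \emph{batches}, and each carries a bit. The list is initially
empty, or consists of one given batch passing through $p_0$. Step $m$ has three parts.
\begin{enumerate}
\item[(a)] Add $1$ to the bounds of all batches with bit $0$. Apply Lemma \ref{step} inside
$N$ to $p_m$ and the concatenation of the batches, restricted to a large $\beta\in N$. Call
the result $p_m'$.
\item[(b)] Take the next pair $(W,k)$ with $W\in\Wcal_{p_m}$, following a bookkeeping which
eventually treats all such pairs. Let $\rho$ be a witness for $W$ in $p_m'$ disjoint from the
present batches. Add $\Phi_k(W,\rho)$ as a batch with bit $i_k$.
\item[(c)] Choose any $p_{m+1}\leq p_m'$ in $N$ which respects all the batches.
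\end{enumerate}

Assume the heights $\alpha_{p_m}$ are cofinal in $\delta$. Then every path in a batch reads
the bit of that batch. For bit $0$, this holds because the bounds tend to infinity. For bit
$1$, note that a batch is separated from all earlier ones when it is added. So each later use
of (a) gives the path a label no greater than the largest bound in its batch.

Suppose that $\Phi_0$ is correct and $i_0=g(\delta)$, and that the initial batch, if any,
consists of nodes of $T$ and has bit $g(\delta)$. Then the $p_m$ have a lower bound of height
$\delta$ which respects the initial batch. Take the union of the $p_m$, add $\delta$ to $c$,
and give the label $\omega$ to the nodes of the initial batch and of the batches supplied by
$\Phi_0$. The latter batches, with their original bounds, witness all the promises.

\emph{Faithfulness.} In (c), use Lemma \ref{steer} to meet every dense set of $N$, and to make
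every name in $N$ disagree with each of the given functions.

\emph{Dee-completeness.} The construction and Lemma \ref{steer}(1) take place entirely in the
transitive collapse of $N$. They work in any countable transitive model for its own version of
$P(T,g)$. If $u$ codes a selector $\Phi$ and a bit $i$, let $X_u$ be the set of generic
filters containing the given condition which satisfy the following. Every promise $W$
occurring in the filter has a witness $\rho$, in some condition of the filter, such that all
stronger conditions of the filter respect $\Phi(W,\rho)$ and all paths of $\Phi(W,\rho)$ read
$i$. In all other cases let $X_u$ contain every generic filter through the given condition.
The construction shows that countably many $X_u$ have a common element. If $u$ codes a correct
selector and the bit $g(\delta)$, then every filter in $X_u$ has a lower bound as above.

\emph{The $\aleph_2$-p.i.c.} The isomorphism $h:N\to N'$ fixes $T$, $g$, and all labelings and
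demands in $N$ of countable height. So $W$ and $h(W)$ agree below $\delta$. Let $\Phi_0$ be
correct, choose $\Phi_1$ with $\Phi_1(W,\rho)\in h(W)$, and put $i_0=i_1=g(\delta)$. Meet the
dense sets of $N$ in (c). Keeping the batches of both selectors at level $\delta$, and both
sets of promises, gives a lower bound for all $p_m$ and $h(p_m)$.

\emph{$(<\!\omega_1)$-properness.} We prove the following by induction on $\gamma$. Let
$\langle N_\xi:\xi\leq\gamma\rangle$ be a tower, let $p\in N_0$, and let $\tau$ be a demand of
height $N_\gamma\cap\omega_1$ passing through $p$. Then some $q\leq p$ of that height respects
$\tau$ and is generic for every $N_\xi$.

For $\gamma=0$, run the construction with $\tau$ as the initial batch, meeting dense sets in
(c). For $\gamma=\xi+1$, first apply the induction hypothesis inside $N_\gamma$, and then use
the case $\gamma=0$. For limit $\gamma$, take an increasing sequence $\xi_m$ cofinal in
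$\gamma$, and begin with a $p_0\leq p$ in $N_{\xi_0+1}$ given by the induction hypothesis. Run
the construction for $N_\gamma$ with initial batch $\tau$ and correct selectors, keeping $p_m$
and $p_m'$ in $N_{\xi_m+1}$. In (c), apply the induction hypothesis to
$\langle N_\xi:\xi_m<\xi\leq\xi_{m+1}\rangle$ and the restriction of the current batches. The
lower bound is generic for every $N_\xi$ with $\xi<\gamma$, and hence for their union
$N_\gamma$.
\end{proof}

\section{The consistency results}\label{consistency}

We prove Theorems \ref{main}, \ref{small} and \ref{antichain} together. Either $\kappa$ is
strongly compact, or $\kappa=\omega_2$ and GCH holds. Let $\lambda$ be as in the relevant
theorem. Put $\Lambda=0$ if $\lambda=\aleph_1$, and $\Lambda=\lambda$ otherwise.

Define a countable support iteration $P$ of length $\kappa$. By standard bookkeeping, each
object of the kinds below that appears in an intermediate extension is treated at a later
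stage. If $\kappa$ is strongly compact, every treatment begins by collapsing $2^{\aleph_1}$ to
$\omega_1$ with countable conditions.

When $\lambda=\aleph_1$ there are two kinds of treatment.
\begin{itemize}
\item Given a subtree $T\subseteq2^{<\omega_1}$ and $g:\omega_1\to2$, force with $P(T,g)$ if
$T$ is Aronszajn.
\item Given an order $L$ on $\omega_1$, force with the $Q$ of Proposition \ref{thin} if
hypothesis (ii) holds.
\end{itemize}
When $\lambda>\aleph_1$ there is one kind.
\begin{itemize}
\item Given a $\Bb_{\omega_1}$-name $\dot L$ for an order on $\omega_1$, let $a$ be the Boolean
value of ``$T(\dot L)$ has at most $\aleph_1$ branches.'' Force as in Proposition
\ref{specialize}. If $\kappa=\omega_2$ and $a\neq1$, follow this with the $Q$ of Proposition
\ref{thin}(i) for $b=\neg a$.
\end{itemize}

All iterands are $\Lambda$-faithful, and therefore so are all tails of the iteration. If
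$\kappa$ is strongly compact, then $P$ is $\kappa$-c.c.\ and forces $\kappa=\aleph_2$. If
$\kappa=\omega_2$, then every iterand has the $\aleph_2$-p.i.c.\ and size at most $\aleph_2$.
By Theorem \ref{pic}, $P$ is then $\aleph_2$-c.c., and the intermediate extensions satisfy CH
and $2^{\aleph_1}=\aleph_2$. In both cases every subset of $\omega_1$ in the $P$-extension
appears at an intermediate stage, so the bookkeeping succeeds.

Let $G$ be $P$-generic and let $r$ be $\Bb_\Lambda$-generic over $V[G]$. The model we want is
$V[G][r]$. If $\lambda=\aleph_1$, it satisfies CH by Theorem \ref{nnr} and Proposition
\ref{coding}. If $\lambda>\aleph_1$, then $\lambda^{\aleph_0}=\lambda$ in $V$, by GCH or by
Solovay's theorem \cite{Solovay}. This persists in $V[G]$, since $P$ is proper and
$2^{\aleph_0}\leq\kappa$ there. Hence $2^{\aleph_0}=\lambda$ in $V[G][r]$.

\begin{prop}\label{aleph1}
In $V[G][r]$, no non $\sigma$-scattered order of cardinality $\aleph_1$ is minimal. If
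$\kappa$ is strongly compact and $\lambda>\aleph_1$, then every such order has a special non
$\sigma$-scattered suborder.
\end{prop}

\begin{proof}
Let $L$ be a non $\sigma$-scattered order on $\omega_1$.

Suppose first that $\lambda=\aleph_1$. If $T(L)$ has an uncountable level, then $L$ contains
an uncountable set of reals. Under CH, every uncountable set of reals has an uncountable
subset which embeds into none of its proper subsets \cite{DM}. So $L$ is not minimal.

Now assume that the levels of $T(L)$ are countable. If $T(L)$ has an Aronszajn subtree $T$,
then we forced with $P(T,g)$ for every $g$, and Lemma \ref{weak} applies. If it has none, then
by Lemma \ref{branches} it had none at the stage where $L$ was treated. At that stage $L$ was
also not $\sigma$-scattered. So Proposition \ref{thin}(ii) applies.

Next suppose that $\lambda>\aleph_1$. A name for $L$ in $V[G]$ uses at most $\aleph_1$
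coordinates. After permuting $\lambda$ in $V[G]$, we may assume that it is a
$\Bb_{\omega_1}$-name $\dot L$. Let $a$ be the event computed when $\dot L$ was treated. If
$r\in a$, then $L$ is special, and it is not minimal by Corollary \ref{many}. If $r\notin a$
and $\kappa=\omega_2$, then $L$ is not minimal by Proposition \ref{thin}(i).

It remains to consider strongly compact $\kappa$. By Lemma \ref{tree}(3) we may pass to a non
$\sigma$-scattered suborder, and assume that $T(L)$ has either countable levels or no
branches. In the first case, Lemma \ref{branches} shows that the collapse which began the
treatment of $\dot L$ added no branches over the extension by $r\res\omega_1$. That collapse
also left at most $\aleph_1$ of the old branches. So in both cases $r\in a$, and $L$ is
special.
\end{proof}

Suppose $\kappa$ is strongly compact. By Theorem \ref{reflect}, every non $\sigma$-scattered
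order in $V[G][r]$ has a non $\sigma$-scattered suborder of cardinality $\aleph_1$. A minimal
order would embed into this suborder, contradicting Proposition \ref{aleph1}. This proves
Theorem \ref{main}. The second part of Proposition \ref{aleph1} and Corollary \ref{many} give
Theorem \ref{antichain}.

For $\kappa=\omega_2$, Proposition \ref{aleph1} is the first assertion of Theorem \ref{small}.
A minimal uncountable order has cardinality $\aleph_1$, so in this model it must be
$\sigma$-scattered. By Hausdorff's theorem it then contains $\omega_1$ or $-\omega_1$, and
hence is isomorphic to one of them. This proves the second assertion. \qed

\section{Open questions}\label{questions}

Theorem \ref{small} needs no large cardinals. For Theorem \ref{main}, a wide gap remains
between strong compactness and the lower bound of \cite{CEM}. It is also a well-known open
problem whether strongly compact and supercompact cardinals differ in consistency strength.

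\begin{question}
What is the consistency strength of the nonexistence of minimal non $\sigma$-scattered linear
orders?
\end{question}

At a singular cardinal $\nu$, the construction in \cite{CEM} uses both $\square_\nu$ and
$2^\nu=\nu^+$. A positive answer to the next question would raise the lower bound
considerably.

\begin{question}
Suppose $\nu$ is a singular strong limit cardinal and $\square_\nu$ holds. Must there be a
minimal non $\sigma$-scattered order of cardinality $\nu^+$?
\end{question}

Finally, the antichains of Theorem \ref{antichain} come from independent random reals, which
are not available in our model of CH.

\begin{question}
Is it consistent with CH that every non $\sigma$-scattered order has $2^{\aleph_1}$ pairwise
incomparable non $\sigma$-scattered suborders?
\end{question}

\end{document}
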